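\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\uR}{\underline{\mathbb{R}}}
\newcommand*{\oS}{\overline{S}}
\newcommand*{\xx}{\mathbf{x}}
\newcommand*{\yy}{\mathbf{y}}
\newcommand*{\zz}{\mathbf{z}}
\newcommand*{\ww}{\mathbf{w}}
\newcommand*{\av}{\mathbf{a}}
\newcommand*{\ee}{\mathbf{e}}
\newcommand*{\ve}{\varepsilon}

\begin{document}

\title[The homeomorphism theorem for sums of translates]{An elementary proof of the homeomorphism theorem for sums of translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
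Let $K_1,\dots,K_n$ be kernels that are concave on either side of a singularity at $0$, and let $J$ be an upper bounded field on $[0,1]$. For nodes $0<y_1<\dots<y_n<1$ let $m_0,\dots,m_n$ be the suprema of $J(t)+\sum_i K_i(t-y_i)$ over the $n+1$ intervals determined by the nodes. Farkas, Nagy and R\'ev\'esz showed that, under a weak monotonicity condition on the kernels, the map from the nodes to the differences $m_j-m_{j-1}$ is a locally bi-Lipschitz homeomorphism of its natural domain onto $\RR^n$. We give a short proof of this theorem in full generality, and of its periodic variants. One inequality comparing two node systems yields injectivity, surjectivity and the Lipschitz continuity of the inverse. Only compactness and basic properties of concave functions of one variable are used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{sum of translates} is a function $F(\yy,t)=J(t)+\sum_{i=1}^n K_i(t-y_i)$ of $t\in[0,1]$, depending on a system of nodes $\yy=(y_1,\dots,y_n)$. The model is the logarithm of a weighted generalized polynomial $w(t)\prod_i|t-y_i|^{\nu_i}$. The nodes cut $[0,1]$ into $n+1$ intervals, on which $F(\yy,\cdot)$ has suprema $m_0(\yy),\dots,m_n(\yy)$. The homeomorphism theorem of Farkas, Nagy and R\'ev\'esz \cite{FNR} says that these suprema can be prescribed at will, up to a common additive constant, and that they determine the nodes. Here is a special case.

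\begin{theorem}\label{thm:null}
Let $J=0$. Suppose that each $K_i$ is concave and strictly decreasing on $(-1,0)$, concave and strictly increasing on $(0,1)$, and tends to $-\infty$ at $0$. Then
\[
\Phi(\yy):=\bigl(m_1(\yy)-m_0(\yy),\dots,m_n(\yy)-m_{n-1}(\yy)\bigr)
\]
defines a locally bi-Lipschitz homeomorphism of $\{\yy: 0<y_1<\dots<y_n<1\}$ onto $\RR^n$.
\end{theorem}

The purpose of this paper is to give a simple proof of the general result, in which $J$ need not be even semicontinuous and the kernels need not be monotone or differentiable. It is stated as Theorem \ref{thm:main} below, and its periodic versions are collected in Theorem \ref{thm:periodic}.

\medskip
Sums of translates were introduced by Fenton \cite{Fenton} in connection with a minimax problem. A homeomorphism theorem for smooth kernels on the torus appeared in \cite[Cor.~9.3]{TLMS}, and the general one in \cite{FNR}. It provides the uniqueness statement in the weighted Bojanov--Chebyshev problem \cite{Boj}, and Nikiforova \cite{Nik} has extended it to the real axis.

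The proof in \cite{FNR} passes from a local statement to a global one. Its authors estimate the Dini derivatives of the $m_j$ by means of sets of almost maximizing points. With Rademacher's theorem they deduce that the generalized Jacobian of $-\Phi$ is diagonally dominant, so that Clarke's inverse function theorem \cite{Clarke} makes $\Phi$ a local homeomorphism. They also show that $\Phi$ is proper and that its domain is pathwise connected, and conclude by a Hadamard type theorem of Ho \cite{Ho}. The paper \cite{Nik} relies on the local result of \cite{FNR} and again on Ho's theorem. The same passage from local to global was used for Lebesgue functions by de Boor and Pinkus \cite{dBP}, and recently by R\'ev\'esz and Szokol \cite{RS}. We know of no earlier proof of the theorem of \cite{FNR} along different lines.

\medskip
We compare two node systems $\xx$ and $\yy$ directly, however far apart they are. If $\sigma_i=\pm1$ is the sign of $y_i-x_i$, chosen freely when $y_i=x_i$, we show that
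\[
\sum_{i=1}^n\sigma_i\bigl(\Phi_i(\xx)-\Phi_i(\yy)\bigr)\ge c\sum_{i=1}^n|y_i-x_i|.
\]
The observation behind this is that $m_j$ cancels from the left-hand side unless the $j$th intervals of the two systems are nested. When they are nested, an almost maximizing point of the smaller interval can be used for both systems, and the error has the favourable sign. So the suprema may be replaced by values at fixed points, and the field drops out. The inequality gives injectivity at once. It also shows that if $\Phi(\xx)\ne\av$, then moving a single node brings $\Phi$ closer to $\av$ in the $\ell^1$-norm, and this gives surjectivity. We never differentiate $m_j$, and we need no connectedness, inverse function theorem, covering argument or degree theory.

\medskip
Several ingredients are not new. The computation with slopes in Step~2 of Proposition \ref{prop:key} is the one that gives diagonal dominance in \cite[Lemma~6.4]{FNR}. Lemmas \ref{lem:cont}, \ref{lem:lip} and \ref{lem:end} are short forms of auxiliary results of \cite{FNR}. Maxima over nested intervals are compared in the perturbation arguments of \cite{Boj,Int}. Finally, the displayed inequality says that $-\Phi$ is strongly accretive for the $\ell^1$-norm. The passage from accretivity to surjectivity is a classical theme, see e.g.\ \cite{Deimling,Kirk}, and minimizing the norm of a residual is a standard device. None of these results is assumed below; everything we need is proved here.

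\section{Setting and preliminaries}\label{sec:setting}

We keep the terminology of \cite{FNR}. Fix $n\ge1$, write $\uR:=\RR\cup\{-\infty\}$, and let $\|\xx\|:=\sum_i|x_i|$ denote the $\ell^1$-norm on $\RR^n$.

A \emph{singular kernel function} is a function $K:(-1,0)\cup(0,1)\to\RR$, concave on both intervals, with $\lim_{t\to0}K(t)=-\infty$. By taking limits it extends to a continuous, upper bounded function $K:[-1,1]\to\uR$. It is Lipschitz on each compact subinterval of $(-1,0)$ or $(0,1)$. We write $K'$ for the \emph{right} derivative. On each of the two intervals $K'$ is finite, non-increasing and right continuous, and $K$ is its indefinite integral. For $c\ge0$ the condition of \emph{periodized $c$-monotonicity} is
\begin{equation}\label{PM}\tag{PM$_c$}
K'(t)-K'(t-1)\ge c\qquad\text{for almost all } t\in(0,1).
\end{equation}
By right continuity the inequality then holds for all $t\in(0,1)$.

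An \emph{$n$-field function} is an upper bounded function $J:[0,1]\to\uR$ that is finite at $n+1$ or more points, at least $n$ of which lie in $(0,1)$. This is equivalent to the weighted count used in \cite{FNR}.

Throughout the paper $K_1,\dots,K_n$ are singular kernel functions and $J$ is an $n$-field function. Let $S:=\{\yy\in\RR^n:0<y_1<\dots<y_n<1\}$, with closure $\oS$. We put $y_0:=0$ and $y_{n+1}:=1$, but only $y_1,\dots,y_n$ are called \emph{nodes}. For $\yy\in\oS$, $t\in[0,1]$ and $j=0,\dots,n$ set
\[
F(\yy,t):=J(t)+\sum_{i=1}^nK_i(t-y_i),\qquad I_j(\yy):=[y_j,y_{j+1}],\qquad m_j(\yy):=\sup_{t\in I_j(\yy)}F(\yy,t).
\]
The \emph{regularity set} and the \emph{difference function} are
\begin{gather*}
Y:=\{\yy\in S: m_j(\yy)>-\infty\text{ for } j=0,\dots,n\},\\
\Phi=(\Phi_1,\dots,\Phi_n):Y\to\RR^n,\qquad \Phi_i:=m_i-m_{i-1}.
\end{gather*}
For $\yy\in S$, the value $F(\yy,t)$ is finite exactly when $J(t)$ is finite and $t$ is not a node. Placing the nodes strictly between $n+1$ points at which $J$ is finite, we see that $Y\ne\emptyset$.

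\begin{theorem}[{\cite[Thm.~2.1]{FNR}}]\label{thm:main}
Let the singular kernel functions $K_1,\dots,K_n$ satisfy \eqref{PM} with some $c>0$, and let $J$ be any $n$-field function. Then $\Phi:Y\to\RR^n$ is a locally bi-Lipschitz homeomorphism onto $\RR^n$. Moreover,
\begin{equation}\label{eq:global}
\|\Phi(\xx)-\Phi(\yy)\|\ge c\,\|\xx-\yy\|\qquad(\xx,\yy\in Y).
\end{equation}
\end{theorem}

The global bound \eqref{eq:global} is not stated in \cite{FNR}, although it can be deduced from the theorem and the Jacobian estimate given there. Here it is part of the proof.

\begin{corollary}[{\cite[Cor.~2.2]{FNR}}]\label{cor:mono}
If the singular kernel functions are strictly decreasing on $(-1,0)$ and strictly increasing on $(0,1)$, then $\Phi$ is a locally bi-Lipschitz homeomorphism of $Y$ onto $\RR^n$ for every $n$-field function.
\end{corollary}

Indeed, such a kernel has $K'<0$ on $(-1,0)$ and $K'>0$ on $(0,1)$, so it satisfies \eqref{PM} with $c=\min\{K'(1/2),-K'(-1/2)\}>0$. For $J=0$ we have $Y=S$, which gives Theorem \ref{thm:null}.

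Section \ref{sec:basic} shows that $\Phi$ is proper and locally Lipschitz. Section \ref{sec:key} contains the main inequality, and Theorem \ref{thm:main} is deduced in Section \ref{sec:homeo}. Section \ref{sec:periodic} treats $c=0$, and Section \ref{sec:examples} gives two examples.

\section{Basic properties}\label{sec:basic}

\begin{lemma}[\textbf{Continuity and properness}]\label{lem:cont}
The set $Y$ is open, and $m_0,\dots,m_n$ are continuous on $Y$. The preimage under $\Phi$ of each compact subset of $\RR^n$ is compact.
\end{lemma}

\begin{proof}
Put $M_j:=\exp m_j:\oS\to[0,\infty)$ and
\[
G_j(\yy,t):=\prod_{i\le j}\exp K_i\bigl(\max\{t-y_i,0\}\bigr)\prod_{i>j}\exp K_i\bigl(\min\{t-y_i,0\}\bigr).
\]
Then $e^{J(t)}G_j(\yy,t)$ equals $e^{F(\yy,t)}$ for $t\in I_j(\yy)$, and it vanishes for all other $t$ because $K_i(0)=-\infty$. Hence $M_j(\yy)=\sup_{t\in[0,1]}e^{J(t)}G_j(\yy,t)$. As $e^J$ is bounded and $G_j$ is uniformly continuous on $\oS\times[0,1]$, the function $M_j$ is continuous on $\oS$. This proves the first assertion.

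If $\yy\in\oS\setminus S$, then some $I_j(\yy)$ consists of a single node, and $M_j(\yy)=0$. So $Y$ is the set of points of $\oS$ at which all the $M_j$ are positive.

On the other hand, the $M_j$ never vanish simultaneously. This is clear if $J$ is finite at a point of $(0,1)$ that is not a node. Otherwise $J$ is finite at exactly $n$ points of $(0,1)$, and these are the nodes. Then $\yy\in S$, and $J$, hence also $F(\yy,\cdot)$, is finite at $0$ or at $1$.

It follows that for each $R>0$
\[
\Phi^{-1}\bigl([-R,R]^n\bigr)=\bigl\{\yy\in\oS: e^{-R}M_{i-1}(\yy)\le M_i(\yy)\le e^{R}M_{i-1}(\yy),\ i=1,\dots,n\bigr\},
\]
since at a point of the right-hand set one vanishing $M_j$ would make all of them vanish. This set is compact, and the second assertion follows by the continuity of $\Phi$.
\end{proof}

\begin{lemma}[\textbf{Local Lipschitz continuity}]\label{lem:lip}
The functions $m_j$, and hence $\Phi$, are locally Lipschitz on $Y$.
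\end{lemma}

\begin{proof}
Let $Q\subset Y$ be compact. The $m_j$ are bounded below on $Q$, the field and the kernels are bounded above, and $K_i(t)\to-\infty$ as $t\to 0$. So there is $\delta\in(0,1/2)$ such that $Q\subset[\delta,1-\delta]^n$ and $F(\xx,t)\le\min_j m_j(\xx)-1$ whenever $\xx\in Q$ and $t$ is within $2\delta$ of a node of $\xx$. Let $L$ be a common Lipschitz constant of the kernels on $[-1+\delta,-\delta]$ and on $[\delta,1-\delta]$.

Take $\xx,\yy\in Q$ with $\|\xx-\yy\|<\delta$, and $t\in I_j(\xx)$ with $F(\xx,t)>m_j(\xx)-1$. For each $i$, the numbers $t-x_i$ and $t-y_i$ lie in the same one of these two intervals. Therefore $t\in I_j(\yy)$ and
\[
F(\xx,t)\le F(\yy,t)+L\|\xx-\yy\|\le m_j(\yy)+L\|\xx-\yy\|.
\]
Taking the supremum over $t$ and then exchanging $\xx$ and $\yy$, we get $|m_j(\xx)-m_j(\yy)|\le L\|\xx-\yy\|$.
\end{proof}

\section{A two-point estimate for $\Phi$}\label{sec:key}

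We call $\sigma\in\{-1,1\}^n$ a \emph{sign vector} for the pair $(\xx,\yy)$ if $\sigma_i(y_i-x_i)=|y_i-x_i|$ for all $i$. Both signs are allowed at an index with $x_i=y_i$.

\begin{proposition}\label{prop:key}
Let the kernels satisfy \eqref{PM} with some $c\ge0$. If $\xx,\yy\in Y$ and $\sigma$ is a sign vector for $(\xx,\yy)$, then
\begin{equation}\label{eq:key}
\sum_{i=1}^n\sigma_i\bigl(\Phi_i(\xx)-\Phi_i(\yy)\bigr)\ge c\,\|\xx-\yy\|.
\end{equation}
\end{proposition}

\begin{proof}
Set $\sigma_0:=\sigma_{n+1}:=0$ and $\lambda_j:=\sigma_j-\sigma_{j+1}$ for $j=0,\dots,n$. For any real numbers $d_0,\dots,d_n$ we have
\begin{equation}\label{eq:abel}
\sum_{k=1}^n\sigma_k(d_k-d_{k-1})=\sum_{j=0}^n\lambda_jd_j .
\end{equation}
Let $A:=\{j:\lambda_j\ne0\}$; note that $0,n\in A$ and $\sum_j|\lambda_j|\le2n$. By \eqref{eq:abel}, the left-hand side of \eqref{eq:key} equals
\[
D:=\sum_{j\in A}\lambda_j\bigl(m_j(\xx)-m_j(\yy)\bigr).
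\]

\emph{Step 1. Replacing the suprema by values.}
If $\lambda_j>0$, then $x_j\le y_j$ and $y_{j+1}\le x_{j+1}$, that is, $I_j(\yy)\subseteq I_j(\xx)$. If $\lambda_j<0$, then likewise $I_j(\xx)\subseteq I_j(\yy)$. Fix $\ve>0$. For $j\in A$ let $\ww$ be the system with the smaller interval, so $\ww=\yy$ if $\lambda_j>0$ and $\ww=\xx$ if $\lambda_j<0$. Choose $t_j\in I_j(\ww)$ with $F(\ww,t_j)>m_j(\ww)-\ve$. Then $J(t_j)$ is finite and $t_j$ is not a node of $\ww$. Since the intervals are nested, the inequalities
\begin{equation}\label{eq:sep}
z_i<t_j\quad(1\le i\le j),\qquad t_j<z_i\quad(j<i\le n)
\end{equation}
hold for both $\zz=\xx$ and $\zz=\yy$. Hence they hold at every point $\zz(\theta):=\xx+\theta(\yy-\xx)$, $0\le\theta\le1$, of the segment joining these two systems, which lies in $S$.

The value at $t_j$ is within $\ve$ of the supremum for the system with the smaller interval, and is at most the supremum for the other system. For either sign of $\lambda_j$ this gives
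\[
\lambda_j\bigl(m_j(\xx)-m_j(\yy)\bigr)\ge\lambda_j\bigl(F(\xx,t_j)-F(\yy,t_j)\bigr)-|\lambda_j|\ve .
\]
The field cancels on the right. By \eqref{eq:sep}, $t_j-z_i(\theta)$ stays in one interval of concavity of $K_i$. Summing over $j$ we therefore obtain
\begin{align}
D+2n\ve&\ge\sum_{j\in A}\lambda_j\sum_{i=1}^n\bigl(K_i(t_j-x_i)-K_i(t_j-y_i)\bigr)\notag\\
&=\sum_{i=1}^n|y_i-x_i|\int_0^1\sigma_i\sum_{j\in A}\lambda_jK_i'\bigl(t_j-z_i(\theta)\bigr)\,d\theta .\label{eq:int}
\end{align}

\emph{Step 2. Each integrand is at least $c$.}
Fix $i$ and $\zz=\zz(\theta)$. For $j\notin A$ let $t_j$ be any point of $(z_j,z_{j+1})$, so that \eqref{eq:sep} holds for this $\zz$ and all $j=0,\dots,n$. Put $d_j:=K_i'(t_j-z_i)$. For $k\ne i$ the points $t_{k-1}<t_k$ lie on the same side of $z_i$, so $d_k-d_{k-1}\le0$ by concavity. Thus $\sigma_i\sigma_k(d_k-d_{k-1})\ge d_k-d_{k-1}$ for $k\ne i$, while equality holds for $k=i$. By \eqref{eq:abel} the integrand is
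\[
\sigma_i\sum_{j=0}^n\lambda_jd_j=\sum_{k=1}^n\sigma_i\sigma_k(d_k-d_{k-1})\ge\sum_{k=1}^n(d_k-d_{k-1})=d_n-d_0 .
\]
Finally $0\le t_0<z_i<t_n\le1$, so concavity and \eqref{PM} give
\begin{equation}\label{eq:ends}
d_n-d_0\ge K_i'(1-z_i)-K_i'(-z_i)\ge c .
\end{equation}
Now \eqref{eq:int} yields $D+2n\ve\ge c\|\xx-\yy\|$, and we let $\ve\to0$.
\end{proof}

\section{The global homeomorphism property of $\Phi$}\label{sec:homeo}

With a view to the periodic case we let the constant in \eqref{eq:key} depend on a compact set.

\begin{proposition}\label{prop:homeo}
Suppose that for each compact $Q\subset Y$ there is $c_Q>0$ such that \eqref{eq:key} holds with $c=c_Q$ for all $\xx,\yy\in Q$ and all sign vectors for $(\xx,\yy)$. Then $\Phi$ is a locally bi-Lipschitz homeomorphism of $Y$ onto $\RR^n$.
\end{proposition}

\begin{proof}
The left-hand side of \eqref{eq:key} is at most $\|\Phi(\xx)-\Phi(\yy)\|$, so
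\begin{equation}\label{eq:lower}
\|\Phi(\xx)-\Phi(\yy)\|\ge c_Q\|\xx-\yy\|\qquad(\xx,\yy\in Q).
\end{equation}
Taking $Q=\{\xx,\yy\}$ shows that $\Phi$ is injective.

Let $\av\in\RR^n$. By Lemma \ref{lem:cont} the function $\|\Phi-\av\|$ is continuous on $Y\neq\emptyset$ and has compact sublevel sets, so it attains its minimum at some $\xx\in Y$. Suppose that $\Phi_r(\xx)\ne a_r$ for some $r$, and let $\sigma_r$ be the sign of $\Phi_r(\xx)-a_r$. Put $\yy:=\xx+h\sigma_r\ee_r$, where $\ee_r$ is the $r$th unit vector and $h>0$ is so small that $\yy\in Y$ and $\Phi_r(\yy)-a_r$ still has sign $\sigma_r$. For $i\ne r$ choose $\sigma_i=\pm1$ with $\sigma_i(\Phi_i(\yy)-a_i)\ge0$. Since only the $r$th node has moved, $\sigma$ is a sign vector for $(\xx,\yy)$. With $Q=\{\xx,\yy\}$ we get
\[
\|\Phi(\yy)-\av\|=\sum_{i=1}^n\sigma_i\bigl(\Phi_i(\yy)-a_i\bigr)\le\sum_{i=1}^n\sigma_i\bigl(\Phi_i(\xx)-a_i\bigr)-c_Qh<\|\Phi(\xx)-\av\|,
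\]
contrary to minimality. Hence $\Phi(\xx)=\av$, and $\Phi$ is surjective.

By Lemma \ref{lem:lip}, $\Phi$ is locally Lipschitz. For a closed ball $B\subset\RR^n$ the set $Q=\Phi^{-1}(B)$ is compact by Lemma \ref{lem:cont}, so \eqref{eq:lower} shows that $\Phi^{-1}$ is Lipschitz on $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:key} we may apply Proposition \ref{prop:homeo} with $c_Q=c$ for every $Q$. Then \eqref{eq:lower} is \eqref{eq:global}.
\end{proof}

\section{Extensions to the periodic case}\label{sec:periodic}

A $1$-periodic kernel satisfies \eqref{PM} only with $c=0$. To compensate for this, the field is required in \cite{FNR} to have a singularity or a cusp at an endpoint. At $0$ the two conditions are
\begin{gather}
J(0)=\lim_{t\downarrow0}J(t)=-\infty,\tag{$\infty_+$}\label{Jsing}\\
\lim_{t\downarrow0,\ J(t)>-\infty}\ \inf_{0\le s<t}\frac{J(t)-J(s)}{t-s}=+\infty .\tag{$\infty'_+$}\label{Jcusp}
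\end{gather}
In \eqref{Jcusp} it is understood that $J$ is finite at points $t>0$ arbitrarily close to $0$. (In \cite{FNR} this condition is also deemed to hold if $J\equiv-\infty$ on some $[0,\delta_0]$; such fields satisfy \eqref{Jsing}.) The conditions $(\infty_-)$ and $(\infty'_-)$ at $1$ mean that $t\mapsto J(1-t)$ satisfies \eqref{Jsing} and \eqref{Jcusp}, respectively.

\begin{theorem}[{\cite[Thms.~7.1 and 7.5]{FNR}}]\label{thm:periodic}
Let the singular kernel functions $K_1,\dots,K_n$ be strictly concave on $(-1,0)$ and on $(0,1)$ and satisfy {\upshape(PM$_0$)}. Let the $n$-field function $J$ satisfy one of $(\infty_+)$, $(\infty_-)$, $(\infty'_+)$, $(\infty'_-)$. Then $\Phi$ is a locally bi-Lipschitz homeomorphism of $Y$ onto $\RR^n$.
\end{theorem}

The conditions on the field serve only to keep the point $t_0$ of Section \ref{sec:key} away from $0$.

\begin{lemma}\label{lem:end}
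Let $J$ satisfy \eqref{Jsing} or \eqref{Jcusp}, and let $Q\subset Y$ be compact. Then there is $\delta>0$ such that $\delta<x_1$ and $m_0(\xx)=\sup_{t\in[\delta,x_1]}F(\xx,t)$ for all $\xx\in Q$.
\end{lemma}

\begin{proof}
Take $\rho>0$ with $Q\subset[2\rho,1-\rho]^n$. The kernels are bounded above and $m_0$ is bounded below on $Q$. So under \eqref{Jsing} there is $\delta\in(0,\rho]$ with $F(\xx,t)\le m_0(\xx)-1$ for all $t\in[0,\delta]$ and $\xx\in Q$, as required.

Now assume \eqref{Jcusp}. The functions $t\mapsto\sum_iK_i(t-x_i)$, $\xx\in Q$, have a common Lipschitz constant $L$ on $[0,\rho]$. Choose $\delta\in(0,\rho]$ with $J(\delta)$ finite and $J(\delta)-J(s)\ge L(\delta-s)$ for $0\le s<\delta$. Then $F(\xx,s)\le F(\xx,\delta)$ for these $s$ and all $\xx\in Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Replacing $J(t)$ by $J(1-t)$, $K_i(t)$ by $K_{n+1-i}(-t)$ and $y_i$ by $1-y_{n+1-i}$ preserves the hypotheses on the kernels and turns $\Phi_i$ into $-\Phi_{n+1-i}$. So we may assume \eqref{Jsing} or \eqref{Jcusp}. Given a non-empty compact set $Q\subset Y$, take $\delta$ from Lemma \ref{lem:end} and put
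\[
c_Q:=\inf\bigl\{K_i'(-u)-K_i'(\delta-u):\ \delta<u<1,\ 1\le i\le n\bigr\}.
\]
Each interval $[-u,\delta-u]\subset(-1,0)$ contains two consecutive integer multiples of $\delta/2$. There are finitely many such pairs in $(-1,0)$, and each $K_i'$ is strictly decreasing there. Hence $c_Q>0$.

For $\xx,\yy\in Q$, Lemma \ref{lem:end} allows us to choose $t_0\ge\delta$ in Step~1 of the proof of Proposition \ref{prop:key}. Then $\delta\le t_0<z_i$, and by (PM$_0$) the estimate \eqref{eq:ends} improves to
\[
d_n-d_0\ge K_i'(1-z_i)-K_i'(\delta-z_i)\ge K_i'(-z_i)-K_i'(\delta-z_i)\ge c_Q .
\]
The constant $c$ enters that proof nowhere else. So \eqref{eq:key} holds on $Q$ with $c=c_Q$, and Proposition \ref{prop:homeo} applies.
\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

Examples showing that the singularity and monotonicity assumptions cannot be dropped are given in \cite[Sec.~8]{FNR}. We add two short ones.

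\begin{example}
The kernels $K_i(t)=\nu_i\log|t|$ with $\nu_i>0$ satisfy \eqref{PM} with $c=4\min_i\nu_i$. By \eqref{eq:global}, the zeros of $w(t)\prod_i|t-y_i|^{\nu_i}$ are thus a Lipschitz function of the logarithmic ratios of its consecutive interval maxima. The constant $1/c$ is the same for all weights $w=e^J$. For $n=1$, $\nu_1=1$ and $J=0$ we have $\Phi(y)=\log\frac{1-y}{y}$ and $\Phi'(1/2)=-4$, so the constant in \eqref{eq:global} cannot be improved in general.
\end{example}

\begin{example}
Let $n=1$ and $K_1(t)=\log|\sin\pi t|$, and let $J=0$ on $\{0,1/2,1\}$ and $J=-\infty$ elsewhere. For $1/4\le y\le3/4$ we have $m_0(y)=m_1(y)=\log\sin\pi y$, so $\Phi$ is not injective. Thus \eqref{Jcusp} must not be read as vacuously true when $0$ is an isolated point of the set where $J$ is finite.
\end{example}

\begin{thebibliography}{99}

\bibitem{dBP} C.~de Boor and A.~Pinkus, \emph{Proof of the conjectures of Bernstein and Erd\H{o}s concerning the optimal nodes for polynomial interpolation}, J. Approx. Theory \textbf{24} (1978), 289--303.

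\bibitem{Clarke} F.~H. Clarke, \emph{On the inverse function theorem}, Pacific J. Math. \textbf{64} (1976), 97--102.

\bibitem{Deimling} K.~Deimling, \emph{Zeros of accretive operators}, Manuscripta Math. \textbf{13} (1974), 365--374.

\bibitem{TLMS} B.~Farkas, B.~Nagy and Sz.~Gy. R\'ev\'esz, \emph{A minimax problem for sums of translates on the torus}, Trans. London Math. Soc. \textbf{5} (2018), 1--46.

\bibitem{FNR} B.~Farkas, B.~Nagy and Sz.~Gy. R\'ev\'esz, \emph{A homeomorphism theorem for sums of translates}, arXiv:2112.11029.

\bibitem{Boj} B.~Farkas, B.~Nagy and Sz.~Gy. R\'ev\'esz, \emph{On the weighted Bojanov--Chebyshev problem and the sum of translates method of Fenton}, arXiv:2112.10169.

\bibitem{Int} B.~Farkas, B.~Nagy and Sz.~Gy. R\'ev\'esz, \emph{Intertwining of maxima of sum of translates functions with nonsingular kernels}, arXiv:2210.06387.

\bibitem{Fenton} P.~C. Fenton, \emph{A min-max theorem for sums of translates of a function}, J. Math. Anal. Appl. \textbf{244} (2000), 214--222.

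\bibitem{Ho} C.~W. Ho, \emph{A note on proper maps}, Proc. Amer. Math. Soc. \textbf{51} (1975), 237--241.

\bibitem{Kirk} W.~A. Kirk, \emph{Local expansions and accretive mappings}, Internat. J. Math. Math. Sci. \textbf{6} (1983), 419--429.

\bibitem{Nik} T.~M. Nikiforova, \emph{Homeomorphism theorem for sums of translates on the real axis}, arXiv:2509.07776.

\bibitem{RS} Sz.~Gy. R\'ev\'esz and P.~Szokol, \emph{Conjectures of Bernstein and Erd\H{o}s for weighted Lagrange interpolation on the halfline with exponential weights}, arXiv:2606.31677.

\end{thebibliography}

\end{document}
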